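\documentclass[prl,aps,twocolumn]{revtex4}
\usepackage{bm}
\usepackage{amsmath,amssymb}
\newcommand{\bn}{{\bf n}}
\newcommand{\bmm}{{\bf m}}
\newcommand{\bI}{{\bf I}}
\begin{document}
\title{Exact shutdown of resonance-assisted tunneling in three degrees of
freedom in the deep semiclassical limit}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We prove a semiclassical law for dynamical tunneling and its control in a
weakly anharmonic system with three degrees of freedom, three Fermi resonances
and no discrete symmetry. As a function of the complex strength of one weak
counter-resonant term, the tunneling exponent is a logarithmic potential
generated by the induced resonance. Tunneling vanishes exactly at special
strengths. Their number, with multiplicity, grows at least like $1/\hbar$, and
we locate them. For overtone doublets the results hold at fixed coupling as
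$\hbar\to0$. For more general pairs of tori they hold for couplings up to a
power of $\hbar$.
\end{abstract}
\maketitle

Two quantum states can exchange probability even though no classical orbit
joins the regions on which they live~\cite{davhel}. In near-integrable systems
this dynamical tunneling is attributed to nonlinear resonances. One replaces
the dynamics near a resonance by a pendulum and estimates the splitting as a
product of couplings divided by energy differences~\cite{rat}, if necessary
with couplings that depend on the action~\cite{smu}. The recipe is often
successful, but its error is not controlled. The neglected terms are far larger
than the exponentially small quantity being computed, and a semiclassical
theory for nonintegrable systems is still being sought~\cite{shudo}.

Keshavamurthy~\cite{kesh} carried this picture to three degrees of freedom
(dof) without symmetry. For one polyad of a molecular Hamiltonian he showed
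numerically that weak induced resonances mix neighboring states, and that
counter-resonant terms remove most of the mixing. The deep semiclassical regime
was left open. Later work examined resonance junctions
numerically~\cite{karm}, and Firmbach {\it et al.}~\cite{firm} explained
suppression at a double resonance by the interference of shortest perturbative
paths. Exact zeros of tunneling are known for spins~\cite{spin} and for
specially designed magnetic double wells~\cite{fswzero}. In spin clusters they
have been traced, at leading order, to competition between a direct and a
second-order process~\cite{mac}.

Does an induced resonance still govern tunneling in three dof when $\hbar\to0$,
so that the number of steps diverges? And can one weak term stop the tunneling
altogether, although canceling a resonance leaves its higher harmonics
active~\cite{harm}? In this letter we prove that both answers are yes for the
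family of Hamiltonians of Ref.~\cite{kesh}, at weak anharmonicity. The results
concern the exact Hamiltonian, with all orders of the coupling included.

We write the model as
\begin{align}
H={}&H_0+\delta n_4+\lambda a_4^\dagger a_2+\bar\lambda a_2^\dagger a_4
\nonumber\\
&-\frac{\epsilon}{\sqrt N}\big[a_1^\dagger a_2(k_1a_2+k_2a_3+k_3a_4)
+{\rm h.c.}\big],\label{ham}\\
H_0={}&n_1+\chi Nq(\bn/N).
\end{align}
Here $n_j=a_j^\dagger a_j$, $q$ is a real quadratic polynomial, and
$N=2n_1+n_2+n_3+n_4$ is conserved. A choice of phases makes all $k_r>0$. We
have subtracted a multiple of $N$ and taken the detuning of the Fermi
resonances as the unit of energy. The parameter $\chi>0$ measures the
anharmonic shifts and the remaining frequency differences in this unit. In the
actions $\bI=\bn/N$ the classical limit of $H/N$ does not depend on $N$, so
$1/N$ plays the role of $\hbar$. The term in $\delta$ retunes mode 4. The term
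in $\lambda$ is a counter-resonance of Ref.~\cite{kesh}, now allowed a phase.
We set
\begin{equation}
\kappa=\epsilon^2k_1k_3,\qquad \lambda=\kappa\mu .
\end{equation}

Let $x=I_4$, $y=1-I_3-I_4$ and $b(I_3,x)=q(0,y,I_3,x)$. Consider two states
$\bn^\pm=N\bI^\pm+O(1)$ with
\begin{equation}
\bn^+-\bn^-=M(0,-1,0,1),\quad n_1^\pm=0,\quad n_2^+\ge1 .
\end{equation}
The last condition is needed because the Fermi couplings annihilate states with
$n_1=n_2=0$. We assume that $x_-<x_+$ and that
\begin{equation}
b=(x-x_-)(x_+-x)
\end{equation}
on the line through $\bI^\pm$. Thus the anharmonicity along this line is
negative, and the states face each other across the induced resonance
$(0,1,0,-1)$. An $O(1/N)$ change of the frequency of mode 4, included in $H_0$,
gives them the same energy $E^0=O(1)$. Let all other levels of $H_0$ be at
least $4r$ away from $E^0$. We treat two cases.

(A) {\it Overtone doublets.} Here $\bI^-=(0,1,0,0)$ and $\bI^+=(0,0,0,1)$. On
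the face $I_1=0$, $q$ is at least a positive multiple of the distance to
$\{\bI^\pm\}$, and $r$ is independent of $N$. The {\it lowest pair} is
$|0,N,0,0\rangle$, $|0,1,0,N-1\rangle$. For this pair $r$ exists unless the
slope of $q$ from $\bI^+$ toward $(0,0,1,0)$ is the reciprocal of an integer.
An example is $q=I_2I_4+\frac32I_2I_3+2I_3I_4$, whose polyad contains the
junction of all three induced 1:1 resonances.

(B) {\it General pairs.} Here $\bI^\pm$ are otherwise arbitrary and $r=N^{-s}$
for some $s>0$. There are $O(N^3)$ levels, so by the Borel--Cantelli lemma
$s=5$ works at large $N$ for almost all frequencies of modes 1 and 3.

Let $\Pi$ project on the two levels of $H$ that continue $E^0$, and let
$\bar E$ be their mean. Let $P_+$ project on $n_4>(n_4^-+n_4^+)/2$, and put
$P_-=1-P_+$. The localized states $\phi_\pm$ are the eigenvectors of
$\Pi P_+\Pi$ in the doublet. Without symmetry, detuning stops the mixing
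trivially. We therefore always tune $\delta$ so that $\phi_\pm$ have equal mean
energies. Then
\begin{equation}
(H-\bar E)\Pi=t\,|\phi_+\rangle\langle\phi_-|+{\rm h.c.},\label{two}
\end{equation}
and the transfer probability at time $\tau$ is exactly $\sin^2(|t|\tau)$.
Define $f$ and $\Phi$ by
\begin{gather}
|t|=(\kappa/\chi)^M e^{Nf(\mu)},\\
\Phi(\mu)=\int_{x_-}^{x_+}\ln\frac{|\mu-y|\sqrt{xy}}{(x-x_-)(x_+-x)}\,dx .
\label{phi}
\end{gather}
The function $\Phi$ is what the product formula of Refs.~\cite{rat,smu} would
predict for a coupling $(\lambda-\kappa y)\sqrt{xy}$. Up to a constant, it is
the logarithmic potential of the segment $S=[y_+,y_-]$.

{\it Theorem.} Fix $\eta>0$, $R>1$, and a disc ${\cal D}\subset\{|\mu|<R\}$
centered on the real axis. Let $\chi$ be sufficiently small. In case (A) let
$\epsilon_*$ be any sufficiently small number independent of $N$. In case (B)
let $\epsilon_*=N^{-p}$, with $p$ a sufficiently large constant. For all large
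$N$, all $0<\epsilon\le\epsilon_*$ and all $|\mu|\le R$, the tuned doublet
exists, $\phi_\pm$ are concentrated within $\eta N$ quanta of $\bn^\pm$, and
\begin{equation}
f(\mu)\le\Phi(\mu)+\eta.\label{upper}
\end{equation}
For $\epsilon$ outside a set of measure $\eta\epsilon_*$, which may depend on
$N$, the following also hold.

(i) $f(\mu)\ge\Phi(\mu)-\eta$ at $\mu=0$, and at all $|\mu|\le R$ outside a set
of area $\eta$.

(ii) The amplitude $t$ vanishes exactly at no fewer than
\begin{equation}
N\big(|{\cal D}\cap S|-\eta\big)\label{count}
\end{equation}
points of ${\cal D}$, counted with multiplicity. Here $|{\cal D}\cap S|$ is a
length, and the multiplicity of a zero is the modulus of the winding number of
$t$ around it.

For the lowest pair there are no exceptional couplings: (i) and (ii) hold for
every small fixed $\epsilon$ and all large $N$. Finally, in both cases,
replacing the counter-resonance by $\kappa a_4^\dagger(n_2/N)a_2+{\rm h.c.}$
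improves eq.~\ref{upper} to $f\le-1/\eta$.

The proof constructs a holomorphic version of $t$, bounds it from above
everywhere and from below at one point, and then applies potential theory.
Deducing generic lower bounds on tunneling in this way follows Fefferman,
Shapiro and Weinstein~\cite{fsw}. We use an auxiliary tolerance $\eta'$ and a
cutoff $\sigma$, and choose the parameters in the order
$\eta',\sigma,\chi,\epsilon_*$ (or $p$), $N$. Positive constants $c,C$ are
independent of all of them, while $c',C'$ may depend on $\sigma$ and $\chi$.

We first make the induced resonance explicit, without any truncation. Replace
$\bar\lambda$ by $\kappa\mu'$ and let the parameters be complex, with
$|\epsilon|\le2\epsilon_*$, $|\delta|\le\chi$ and $|\mu|,|\mu'|\le2R$. We call
them physical if $\epsilon$ is real and $\mu'=\bar\mu$. Put
\begin{equation}
X=\frac{a_1^\dagger a_2^2}{\sqrt N},\quad
Y=\frac{a_2^\dagger a_4^\dagger a_1}{\sqrt N},\quad
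\ell=n_1+n_3+2n_4 .
\end{equation}
A term of order $\epsilon^j$, $j\ge1$, raises $\ell$ by at most $j$. Call it
{\it forward} if equality holds. The forward terms of $H$ are $X$, $Y$ and
$a_4^\dagger a_2$. They conserve $n_3$ and never lower $n_4$.

The transformation $\tilde H=e^{\epsilon k_3Y}He^{-\epsilon k_3Y}$ respects
this grading. It is the polynomial substitution
\begin{align}
a_1^\dagger&\to a_1^\dagger+\epsilon k_3a_2^\dagger a_4^\dagger/\sqrt N,
\nonumber\\
a_{2,4}&\to a_{2,4}-\epsilon k_3a_{4,2}^\dagger a_1/\sqrt N .
\end{align}
It sends $n_1$ to $n_1+\epsilon k_3Y$, which cancels the term $-\epsilon k_3Y$
of $H$. Hence $\tilde H=H_0+\delta n_4+F+W$, where $W$ collects the nonforward
terms and
\begin{equation}
F=\kappa\,a_4^\dagger(\mu-n_2/N)a_2+F_1 .\label{fwd}
\end{equation}
There are finitely many terms, each $N$ times a monomial in the scaled
operators $a_j/\sqrt N$, $a_j^\dagger/\sqrt N$. Every term of $F_1$ contains
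$a_1$ or $a_1^\dagger$. Since $Y$ conserves $n_1+n_4$, every term of $F_1$ also
either raises $n_1+n_4$ by one or carries a factor $\chi$ or $\delta$.

Next we bound propagation through the barrier. Regard Fock states as sites and
terms of the Hamiltonian as hops. The weight of a path is the product of the
moduli of its hops, divided by a denominator for each site visited. Let
$d(\bn)$ be the lattice distance to the nearer of $\bn^\pm$. Put
$\zeta=1/\ln^2\epsilon_*$ in case (A) and $\zeta=1/N$ in case (B). With
$B=\max(b,0)$ and $c$ small, we use the denominators
\begin{equation}
D_0=\max\{n_1/2+\chi N(B-\sigma),\ c\chi(d+\zeta N)\}.
\end{equation}
They will be compared with the true ones through
\begin{equation}
|H_0-n_1-\chi Nb|\le C\chi n_1+C .\label{h0}
\end{equation}

Choose $\rho(I_3,x)$, smooth uniformly in $\mu$, such that
\begin{equation}
\sigma\le\rho-\frac{k_1k_3|\mu-y|\sqrt{xy}}{B+\sigma}\le2\sigma ,
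\end{equation}
and set
\begin{equation}
v_0(\bn)=|\epsilon|^{\ell}\chi^{-n_1-n_4}
\exp\Big[N\int_0^x\ln\rho(I_3,x')\,dx'\Big].
\end{equation}
Multiply each hop from $\bmm$ to $\bn$ by $v_0(\bmm)/v_0(\bn)$. All forward
terms then lose their powers of $\epsilon$ and carry a factor $\chi$. The first
term of eq.~\ref{fwd} is at most $\chi N(B+\sigma)$, apart from a correction
due to $n_2=Ny-2n_1$ and to finite $N$. This correction and $F_1$ are bounded
by $C_\sigma\chi\sqrt{N(n_1+1)}$, where $C_\sigma$ does not depend on $\chi$.
That is at most $(n_1+1)/2+C_\sigma^2\chi^2N/2$. For small $\chi$, therefore,
\begin{equation}
\sum_{\bmm}|F_{\bn\bmm}|\,v_0(\bmm)\le(D_0+3\sigma\chi N)\,v_0(\bn).
\end{equation}

To remove the excess $3\sigma\chi N$, put $v=v_0\prod_{i=1}^{\ell}h_i$ with
\begin{equation}
h_i=\frac1{1-\sigma}\Big(1+\frac{C\sigma N}{d_i+\zeta N}\Big),
\end{equation}
where $d_i=\min_\pm|i-\ell(\bn^\pm)|$. A forward hop gains at least the factor
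$1/h_{\ell(\bn)}$, and $d_{\ell(\bn)}\le2d(\bn)$. A term of $W$ retains a power
of $\epsilon$ and is at most $C'|\epsilon|N\zeta^{-C}$. It follows that
\begin{equation}
\sum_{\bmm}\big(|F_{\bn\bmm}|+\Lambda|W_{\bn\bmm}|\big)v(\bmm)
\le(1-\tfrac\sigma2)D_0v(\bn).\label{super}
\end{equation}
Here $\Lambda=1$ in case (A). In case (B), $\Lambda$ can be any given power of
$N$ if $p$ is large.

Iterating eq.~\ref{super} bounds the total weight of all paths from $\bmm$ to
$\bn$ by $C'v(\bn)/v(\bmm)$, even with a factor $\Lambda$ on each nonforward
hop. Now $\sum_i\ln h_i\le CN\sigma\ln(1/\sigma)$ at large $N$. Letting
$\sigma$ decrease, with Dini's theorem for uniformity in $\mu$, we get
\begin{equation}
v(\bn^+)/v(\bn^-)\le|\kappa/\chi|^Me^{N[\Phi(\mu)+\eta'/2]}.\label{ratio}
\end{equation}

We now construct the doublet for complex parameters. In this part the $O$
symbols may depend on $\chi$. The tuning condition is
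\begin{equation}
\Theta\equiv{\rm Tr}\,[P_+(H-\bar E)\Pi]=0 .
\end{equation}
In case (B), take $|\delta|\le r/N$. Ordinary perturbation theory converges on
the circle $|z-E^0|=2r$ and gives $\Theta=\delta M/2+O(\epsilon N)$. By
Rouch\'e's theorem there is a unique root $\delta$. It is holomorphic in
$(\epsilon,\mu,\mu')$, and real for physical values. We set
$|u_\pm\rangle=|\bn^\pm\rangle$ and $\langle\tilde u_\pm|=\langle\bn^\pm|$.

In case (A) the perturbation has norm of order $\epsilon N\gg r$, and each well
must be dressed first. Let $j=2$ for the sign $-$ and $j=4$ for the sign $+$,
and put $\nu_\pm=N-n_j$. Consider the six generators
$a_1^\dagger a_j^2/\sqrt N$, $a_i^\dagger a_j$ ($i\ne1,j$) and their adjoints.
Let $g_\pm$ be a product of their exponentials, with coefficients to be fixed.
Each factor acts by a polynomial substitution, so
$g_\pm^{-1}\tilde Hg_\pm/N$ is a normal-ordered polynomial of bounded degree in
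the scaled operators.

Since $N$ is conserved, each monomial that is linear in the modes other than
$j$ is a generator times a power of $a_j^\dagger a_j/N$. For each generator we
require the coefficients of these monomials to sum to zero. At
$\epsilon=\delta=1/N=0$ the Jacobian of the six equations is diagonal. Its
entries are, up to sign, the slopes of $H_0/N$ along the three edges that leave
$\bI^\pm$, and these are nonzero. The implicit function theorem gives
holomorphic coefficients of size $O(\epsilon)$, uniformly in $N$.

The linear monomials now carry an extra factor $O((1+\nu_\pm)/N)$. Monomials of
higher degree in the other modes obey the same bound, and those of degree zero
are constant up to it. Hence
\begin{gather}
g_\pm^{-1}\tilde Hg_\pm=H_0+Ne_\pm+W_\pm,\nonumber\\
|(W_\pm)_{\bn\bmm}|\le C'(|\epsilon|+|\delta|)(1+\nu_\pm),\label{dress}
\end{gather}
with $W_\pm$ of finite range. The numbers $e_\pm$ are holomorphic, with
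$e_-=O(\epsilon)$ and $e_+=\delta+O(\epsilon)$. We may use $w=N(e_+-e_-)$ as a
variable in place of $\delta$. We take $|w|\le r$, so that
$\delta=O(\epsilon_*)$.

Let $K_\pm$ be the operator of eq.~\ref{dress} plus a potential of height $N$,
placed on $n_4>3N/4$ for $K_-$ and on $n_4<N/4$ for $K_+$. On the circle
$|z-E^0-Ne_-|=2r$ the diagonal operator $K_\pm-W_\pm-z$ has modulus at least
$c'(1+\nu_\pm)$. The Neumann series thus bounds $(K_\pm-z)^{-1}$ by $C'$, and
$g_\pm$ and $g_\pm^{-1}$ are bounded by $e^{C'\epsilon_*N}$. Because $W_\pm$
and the generators have finite range, these bounds survive conjugation by
$e^{n_4}$, $e^{\nu_\pm}$ and their inverses~\cite{ct}. Each added potential is
$N/4-O(1)$ away from the range of the corresponding $P_\pm$. Applying
$\tilde H-z$ to the sum below therefore shows that
$G\equiv(\tilde H-z)^{-1}$ exists on the circle, with
\begin{equation}
G=\sum_\pm g_\pm(K_\pm-z)^{-1}g_\pm^{-1}P_\pm+O(e^{-N/5}).\label{glue}
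\end{equation}
This is a non-Hermitian version of the usual gluing of wells~\cite{hs}.

Inside the circle $K_\pm$ has one eigenvalue, $E_\pm=E^0+Ne_\pm+O(\epsilon_*)$.
Its right and left eigenvectors are within $O(\epsilon_*)$ of $\bn^\pm$ in the
norm weighted by $e^{\nu_\pm}$. Transport them by $g_\pm$ to obtain holomorphic
vectors with $\langle\tilde u_\pm|u_\pm\rangle=1$. Their norms are
$e^{O(\epsilon_*N)}$. Since $\epsilon_*\ll\zeta$, their tails outside the well
$|\bn-\bn^\pm|<\zeta N$ are $O(e^{-c\zeta N})$. Both facts remain true after
undoing the transformation $e^{\epsilon k_3Y}$.

Integrating eq.~\ref{glue} shows that the projector $\tilde\Pi$ of $\tilde H$
is $\sum_\pm|u_\pm\rangle\langle\tilde u_\pm|+O(e^{-N/5})$. It has rank two,
and $\Theta=w/2+O(\epsilon_*)$. Rouch\'e's theorem again gives a unique
holomorphic root. For physical parameters and real $\delta$, the $u_\pm$ yield
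quasimodes of the Hermitian $H$. Then $E_\pm$ are exponentially close to the
real axis and ${\rm Im}\,w=O(\epsilon_*)$. So the real function $\Theta$
changes sign along real $\delta$, and the root is real.

In both cases, let ${\bf 1}_\pm$ project on the wells, tune $\delta$, and
define the holomorphic amplitude
\begin{equation}
T(\epsilon,\mu,\mu')=\langle\tilde u_+|{\bf 1}_+(\tilde H-\bar E)\tilde\Pi\,
{\bf 1}_-|u_-\rangle .
\end{equation}
For physical parameters the two outer vectors, taken back to the frame of $H$,
are multiples of $\phi_+$ and $\phi_-$ with small relative errors.
Eq.~\ref{two} then gives
\begin{equation}
T=t\,e^{O(\epsilon_*N)}\,[1+o(1)].\label{Tt}
\end{equation}
These overlaps also fix continuous phases for $\phi_\pm$ that make the middle
factor positive. Hence $T$ and $t$ have the same zeros and winding numbers.

At fixed $N$ and $\epsilon\to0$, the grading by $\ell$ gives
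$t=O(\epsilon^{2M})$. The leading term is the sum over forward paths of $H$,
with denominators $H_0-E^0$ at the intermediate sites. By eq.~\ref{Tt} and the
identity theorem, $T/\epsilon^{2M}$ is holomorphic. We claim that
\begin{equation}
U\equiv N^{-1}\ln|(\chi/\kappa)^MT|\le\Phi(\mu)+\eta' .\label{U}
\end{equation}
By the maximum principle it suffices to take $|\epsilon|=2\epsilon_*$. Since
$T$ is a contour integral of $(z-\bar E)G$, we need only bound
${\bf 1}_+G{\bf 1}_-$ on the circle.

In case (A), let $G_1$ and $G_2$ be the resolvents of $\tilde H+N{\bf 1}_+$ and
$\tilde H+N{\bf 1}_++N{\bf 1}_-$. By eq.~\ref{h0} the denominators of $G_2$ are
at least $D_0$, so eq.~\ref{super} applies to it. They also dominate the hops,
which are $O(\epsilon_*N)$, even after conjugation by $e^{\pm n_4}$. Repeating
eq.~\ref{glue} with $G_2P_+$ as the $+$ term gives
$\|G_1\|\le e^{C'\epsilon_*N}$. Two resolvent identities yield
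\begin{equation}
{\bf 1}_+G{\bf 1}_-={\bf 1}_+(1+NG){\bf 1}_+G_2{\bf 1}_-(1+NG_1){\bf 1}_- .
\end{equation}
Across a well, $\ln v$ varies by at most
$C\zeta N|\ln\epsilon_*|=CN/|\ln\epsilon_*|$. Eq.~\ref{U} now follows from
eq.~\ref{ratio}.

In case (B), expand $G$ in paths, all of whose denominators are at least $r$.
On a path with $j$ nonforward hops, $n_3$ stays within $Cj$ of $n_3^\pm$, and
$n_4$ stays within $Cj$ of $[n_4^-,n_4^+]$. There $Nb\ge-C(j+1)$, and
eq.~\ref{h0} gives $H_0-E^0\ge2c\chi d-C(j+1)$. A denominator can thus be below
$D_0$ only where $d\le C'(j+1)$. Each forward hop raises $\ell$, so the path
makes at most $C'(j+1)$ such visits. Replacing all denominators by $D_0$ costs
at most $N^{C'(j+1)}$. Eq.~\ref{super} with $\Lambda=N^{C'}$ absorbs all but a
fixed power of $N$, and eq.~\ref{U} follows.

This proves eq.~\ref{upper}. The action-dependent counter-resonance cancels the
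first term of eq.~\ref{fwd} and leaves the rest of the argument intact. We may
then take $\rho=\sigma$, which proves the last assertion of the theorem.

We turn to the lower bound at $\mu=0$, working with $H$ itself. All hops now
have the same sign. On a forward path the denominators are
$[1+O(\chi)]n_1+\chi(n_4-n_4^-)(n_4^+-n_4)/N$, which is positive between the
endpoints. Let $Q$ be the total weight of forward paths from $\bn^-$ to $\bn^+$
with the larger denominators $\Delta n_1+\chi N(b+\sigma)$, where
$\Delta=1+C\chi$. We show that
\begin{equation}
Q\ge(\kappa/\chi)^Me^{N[\Phi(0)-\eta'/2]} .\label{Q}
\end{equation}

Put $\beta=\sqrt\chi$. Cut the range of $n_4$ into blocks of length
$L=\lfloor\beta N\rfloor$, leaving a final stretch of length between $4\beta N$
and $5\beta N$. Keep only paths that have $n_1=0$ at the ends of the blocks. In
a block starting at $y$ we have $n_2/N\ge y_*\equiv y-3\beta$. The hops $Y$
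contain factors $\sqrt{n_4/N}$ whose product is the same for all paths, and we
set these aside. The hops $X$ and $Y$ then dominate $Aa_1^\dagger$ and $A'a_1$,
with constants satisfying $AA'=\kappa Ny_*^{3/2}$.

Let $D_*$ be the largest value of $\chi N(b+\sigma)$ in the block. The block
contributes at least the term of order $(AA')^L$ in
$\langle0|(D_*+\Delta n_1-Aa_1^\dagger-A'a_1)^{-1}|0\rangle$. This is a
displaced oscillator, and that term equals
\begin{multline}
\int_0^\infty\! d\tau\,\frac{e^{-D_*\tau}}{L!}
\Big[\frac{AA'}{\Delta^2}(\Delta\tau-1+e^{-\Delta\tau})\Big]^L\\
\ge\frac{e^{-D_*}}{D_*}\Big(\frac{AA'}{\Delta D_*}\Big)^L .\label{block}
\end{multline}
For the inequality we kept $\tau\ge1$ and bounded the bracket below by
$AA'(\tau-1)/\Delta$. The factors $e^{-D_*}$ of all blocks together cost
$e^{-C\beta N}$. With the factors $\sqrt{n_4/N}$ restored, the logarithm of the
rest is a Riemann sum for $N\int\ln[\kappa y\sqrt{xy}/\chi(b+\sigma)]\,dx$. Its
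error divided by $N$ tends to zero with $\beta$, as the singularities are
logarithmic.

For the final stretch we use runs of equal hops. Each of the three ladder
operators contributes at least $\sqrt{l!}$ to a run of length $l$, and all
denominators are below $CN$. The run therefore has weight at least
\begin{equation}
(c\epsilon)^l(l/N)^{3l/2}.\label{run}
\end{equation}
Apply $X^l$ and then $Y^l$, with $l$ the smaller of $\lfloor n_2/2\rfloor$ and
the remaining distance, and repeat. This reaches $\bn^+$ because $n_2^+\ge1$.
The lengths are bounded by a decreasing geometric sequence. Relative to a
factor $\kappa/\chi$ per quantum, the total loss is at most
$e^{-CN\beta\ln(1/\beta)}$. This proves eq.~\ref{Q}.

It follows that $U(0,0,0)\ge\Phi(0)-\eta'$, and Herman's subharmonicity
argument~\cite{herman} transfers this to real $\epsilon$. We use a standard
consequence of the Riesz decomposition. For a nonnegative superharmonic
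function on a disc,
\begin{equation}
\text{mean on }J\le C\times\text{mean on the disc},\label{mean}
\end{equation}
where $J$ is the middle half of a diameter. The mean on the disc is in turn at
most the value at the center. Apply this to $\Phi(0)+\eta'-U(\epsilon,0,0)$ on
$|\epsilon|<2\epsilon_*$. Outside a fraction $C\sqrt{\eta'}$ of
$(0,\epsilon_*)$ we obtain
\begin{equation}
U(\epsilon,0,0)\ge\Phi(0)-\sqrt{\eta'} .\label{low}
\end{equation}

For the lowest pair we can prove eq.~\ref{low} at $\epsilon=\epsilon_*$ itself.
This suffices, since $\epsilon_*$ is any small number. Restrict $H$ to the
sector $n_1+n_2\ge1$, which is invariant at $\mu=0$. At $\epsilon=0$ the
doublet is lowest in this sector. It stays lowest as $\epsilon$ grows, because
no level crosses the circle. Call its lower energy $E_g$. The states $\phi_\pm$
can be taken real. One of their normalized sum and difference, $\psi$, has
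components of opposite sign and modulus above $N^{-2}$ at two sites $\bmm^\pm$,
one in each well.

For $0<\theta\le1$, take the Schur complement of $H-E_g+\theta$ on these two
sites. It is positive definite. Its off-diagonal entry is $-J_\theta$, where
$J_\theta$ is a sum of positive path weights and decreases with $\theta$. Thus
\begin{equation}
2|t|+\theta\ge\langle\psi|H-E_g+\theta|\psi\rangle\ge4J_1N^{-4}.
\end{equation}
At $\theta=1$ the complement is the inverse of a $2\times2$ block of
$(H-E_g+1)^{-1}$, and this block has determinant at most one. So $J_1$ is at
least $\langle\bmm^+|(H-E_g+1)^{-1}|\bmm^-\rangle$, a sum of positive weights
over all paths. Its denominators are smaller than those of $Q$. It remains to
join $\bmm^\pm$ to $\bn^\pm$ cheaply.

Write $Y_3=a_2^\dagger a_3^\dagger a_1/\sqrt N$. Three runs, of $X$, $Y_3$ and
$Y$, lead from $\bn^-$ to $\bmm^-$. From $\bmm^+$, first empty mode 1 with
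$X^\dagger$. Then double $n_2$ by runs of $Y^\dagger$ and $X^\dagger$ until
$n_2\ge n_3$. Empty mode 3 by runs of $Y_3^\dagger$ and $Y$, and finish as in
the final stretch above. The lengths are $O(\zeta N)$ and are bounded by a few
geometric sequences. By eq.~\ref{run} the connections cost
$e^{-C\zeta N|\ln\epsilon_*|}$, which establishes eq.~\ref{low}.

Finally we deduce (i) and (ii) from eqs.~\ref{U} and~\ref{low}, at a given
$\epsilon$. If this were impossible for every $\eta'$, there would be a
sequence of counterexamples $U_k(\mu,\mu')$ with $\eta'_k\to0$. Recall the
compactness theorem for subharmonic functions that are locally uniformly
bounded above on a domain~\cite{horm}. Unless they tend to $-\infty$ locally
uniformly, a subsequence converges in $L^1_{\rm loc}$ to a subharmonic function
that dominates its pointwise upper limit. We obtain a plurisubharmonic limit
with $U_\infty\le\Phi(\mu)$ and $U_\infty(0,0)=\Phi(0)$.

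The difference $U_\infty(\mu,0)-\Phi(\mu)$ is nonpositive, and it is
subharmonic off $S$. If $0\notin S$, it vanishes by the maximum principle.
Otherwise $0$ is the tip of $S$. If the difference did not vanish, Hopf's lemma
in the variable $\sqrt{-\mu}$ would make it at most $-c\,{\rm Re}\sqrt{-\mu}$
near the tip. The mean of $\Phi$ on a small circle $|\mu|=\varrho$ is
$\Phi(0)+\varrho$. The mean of $U_\infty$ would then be at most
$\Phi(0)+\varrho-c\sqrt\varrho<U_\infty(0,0)$, contradicting subharmonicity.
The maximum principle in $\mu'$ now gives $U_\infty=\Phi(\mu)$ throughout.

Write $\mu=s_1+is_2$ and $\mu'=s_1-is_2$, so that the physical plane has real
$s_1,s_2$. Off $S$, apply eq.~\ref{mean} to $\Phi+\eta'_k-U_k$ in $s_1$ and
then in $s_2$. This shows that $U_k\to\Phi$ in measure on the physical plane,
so (i) cannot fail along the sequence.

Suppose that (ii) fails along it. Then each $T_k$ has finitely many physical
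zeros in ${\cal D}$. Let $\mu_0$ be the center of ${\cal D}$. After passing to
a subsequence, almost every circle $|\mu-\mu_0|=\varrho$ in ${\cal D}$ avoids
all these zeros and has $U_k\to\Phi$ at almost all of its points. Fix such a
circle close to the boundary, and complexify it:
\begin{equation}
\mu=\mu_0+\varrho\xi,\quad\mu'=\mu_0+\varrho/\xi,\quad\tfrac12<|\xi|<2 .
\end{equation}
On this annulus $T_k$ is holomorphic in $\xi$. Any limit of $U_k$ is at most
$\Phi$ and equals $\Phi$ almost everywhere on $|\xi|=1$. By the maximum
principle it equals $\Phi$ on the upper and lower halves of the annulus.

The circular means of $U_k$ therefore converge to those of $\Phi$. They are
convex in $\ln|\xi|$, so their slopes converge too, a device familiar from
Ref.~\cite{avila}. At $|\xi|=1$ the slope for $\Phi$ is the length of $S$
inside the circle. By Jensen's formula, the slope for $U_k$ is $1/N$ times the
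winding number of $T_k$ along the physical circle. This is the sum of the
winding numbers of the enclosed zeros. Eq.~\ref{count} thus holds for large
$k$, a contradiction that completes the proof.

For overtone doublets the theorem takes a simple form. The classical energy
surface through the doublet splits into a part near $\bI^-$ and a part near
$\bI^+$, so classical transport is excluded for all times. Here $S=[0,1]$ and
\begin{equation}
\Phi(\mu)=1+\int_0^1\ln|\mu-y|\,dy .
\end{equation}
Up to factors $e^{\pm\eta N}$, the uncontrolled amplitude is
$(\kappa/\chi)^N$. Canceling the resonance at its center, as in
Ref.~\cite{kesh}, means $\mu=1/2$. This is the minimum of $\Phi$, and it lowers
the amplitude by at least $2^{N}$. Typical strengths near $\mu=-1/2$ raise it
by about $(3\sqrt3/2)^N$. The prescription is therefore optimal among constant
counter-resonances that are not finely tuned. Fine tuning does better. There
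are at least $(1-\eta)N$ strengths of order $\epsilon^2$, with multiplicity, at
which the levels cross exactly and $\phi_\pm$ never mix.

In conclusion, the induced resonance fixes the tunneling exponent in this
three-dof system in the deep semiclassical limit. One weak counter-resonant
term can stop the tunneling of a chosen doublet exactly, despite all the higher
resonances that it leaves in place. We have not computed prefactors or
numerical thresholds for $\chi$ and $\epsilon$, so no claim is made for the
particular molecular constants of Ref.~\cite{kesh}. The zeros we find lie near
the real segment $S$, but they may require a nonzero phase. For general pairs
at fixed coupling, where transport along the Arnol'd web can compete with
tunneling, the problem remains open.

\end{document}
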